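\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\tilde{\widetilde}

\begin{document}

\title[Density lower bounds with entropy of infinite variation]
{Density lower bounds for nonisentropic gas dynamics with entropy of infinite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider classical solutions of the one-dimensional Euler equations whose entropy is bounded and Lipschitz, with no restriction on its total variation and no smallness. We prove that the density is at least of order $(1+t)^{-3/2}$. We obtain the optimal order for the mean density of a unit mass, for flows of finite energy, and for periodic flows with or without mean expansion. We also show that the known pointwise bound of order $(1+t)^{-1}$ fails by a power of $t$, as an estimate on characteristic triangles, when the entropy has infinite variation.
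\end{abstract}
\maketitle

2020\textit{\ Mathematics Subject Classification:} 76N15, 35L65, 35Q31.

\section{Introduction}
In the Lagrangian mass coordinate $x$, the one-dimensional motion of an inviscid gas is governed by
\begin{equation}\label{euler}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad \big(\tfrac12u^2+e\big)_t+(up)_x=0 .
\end{equation}
Here $\tau=1/\rho>0$ is the specific volume, $u$ the velocity, $p$ the pressure and $e$ the internal energy. We take the gas to be polytropic:
\[
p=K\exp(S/c_v)\,\tau^{-\gamma},\qquad e=\frac{p\tau}{\gamma-1},\qquad \gamma>1,
\]
with positive constants $K$ and $c_v$. In a $C^1$ solution the entropy $S=S(x)$ does not depend on time. Forward and backward characteristics are given by $dx/dt=\pm c$, where $c=\sqrt{\gamma p/\tau}$. Rarefaction in the two families is measured by
\[
\tilde\alpha=u_x+p_x/c,\qquad \tilde\beta=u_x-p_x/c .
\]
A \emph{characteristic triangle} is a compact region bounded by a segment of $\{t=0\}$ and by a forward and a backward characteristic which meet at its apex. It is the domain of dependence of the apex.

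When two strong rarefaction waves interact, the density can decay like $(1+t)^{-1}$; see \cite[\S 82]{CF}. For isentropic flow, a lower bound of this order was proved by Lin \cite{Lin} for rarefactive solutions, by Chen, Pan and Zhu \cite{CPZ2} for general solutions with $\gamma<3$, and by Chen \cite{C17} for all $\gamma>1$. For nonisentropic flow, the order $(1+t)^{-4/(3-\gamma)}$ was obtained for $\gamma<3$ in \cite{CPZ}. Chen improved it to $(1+t)^{-1-\delta}$ in \cite{C17} and to $(1+t)^{-1}$ in \cite{C18}. General pressure laws are studied in \cite{Zheng}, and far-field vacuum in \cite{CCZ}.

The nonisentropic bounds of \cite{CPZ,C17,C18} assume that $S$ has finite total variation. They rely on the $L^\infty$ estimate of Chen, Young and Zhang \cite{CYZ}, which requires this. The assumption excludes every nonconstant periodic entropy on the line, in particular the layered gases in which Temple and Young \cite{TY} found time-periodic shock-free waves.

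We drop this assumption. Our hypothesis is that the initial data are $C^1$ and that, for some constant $N$,
\begin{equation}\label{data}
|u|,\ \tau,\ \rho,\ |S|,\ |S'|,\ \tilde\alpha,\ \tilde\beta\ \le N\qquad\text{at }t=0 .
\end{equation}
The oscillation of $S$ may be large, and $\tilde\alpha,\tilde\beta$ need only be bounded above.

\begin{theorem}\label{thm1}
Let $\gamma>1$. Consider a $C^1$ solution of \eqref{euler} satisfying \eqref{data}, defined either on a strip $\mathbb R\times[0,T)$ with $T\le\infty$ or on a characteristic triangle. There is a constant $C=C(N,\gamma)$ such that
\[
\rho(x,t)\ge \frac{1}{C(1+t)^{3/2}}\qquad\text{and}\qquad (u^2+e)(x,t)\le C(1+t).
\]
\end{theorem}

In the following three situations we reach the optimal order.

\begin{theorem}\label{thm2}
Let $\gamma>1$, and consider a $C^1$ solution of \eqref{euler} on $\mathbb R\times[0,T)$. The following hold with constants depending only on $\gamma$ and the initial data.
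\begin{itemize}
\item[(a)] Under \eqref{data}, every unit mass of gas has mean density at least $C^{-1}(1+t)^{-1}$. That is, $\int_x^{x+1}\tau(y,t)\,dy\le C(1+t)$ for all $x$.
\item[(b)] Assume \eqref{data}, and let $u(\cdot,0)-\bar u$ and $p(\cdot,0)-\bar p$ belong to $L^2(\mathbb R)$ for some constants $\bar u$ and $\bar p>0$. Then $C^{-1}\le\rho\le C$.
\item[(c)] Let $\tau$, $S$ and $u_x$ be $P$-periodic in $x$, and suppose that the conserved quantity $b=\int_0^Pu_x\,dx$ is nonnegative. Then
\[
\frac{1}{C(1+bt)}\le\min_x\rho(x,t)\le\frac{C}{1+bt}.
\]
In particular, if $u$ is periodic, the lower bound is independent of time.
\end{itemize}
\end{theorem}

It is natural to expect the order $(1+t)^{-1}$ in Theorem \ref{thm1} as well. This is false, and so is the almost optimal order $(1+t)^{-1-\delta}$ for small $\delta$.

\begin{theorem}\label{thm3}
For every $\gamma>1$ there are $\varepsilon>0$ and smooth initial data on $\mathbb R$, with $u,\tau,\rho,S$ and their first derivatives bounded, which have the following property. There are points $(x_n,t_n)$ with $t_n\to\infty$ such that the solution exists and is smooth on the characteristic triangle with apex $(x_n,t_n)$, and
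\[
\rho(x_n,t_n)\le t_n^{-1-\varepsilon}.
\]
\end{theorem}

Hence the best exponent in Theorem \ref{thm1} lies in $(1,\frac32]$. The argument of \cite{C18} takes place inside a characteristic triangle, and Theorem \ref{thm3} shows that no argument of that kind gives the exponent $1$ under \eqref{data} alone.

Two questions are left open. We do not determine the best exponent. Also, we do not claim that the solutions of Theorem \ref{thm3} remain smooth outside their triangles. So we do not decide whether smoothness on a whole strip, together with \eqref{data}, forces the pointwise order $(1+t)^{-1}$.

Section 2 compares our method with that of \cite{C18}. Section 3 contains the basic equations. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5.

\section{Ideas of the proofs}
Since $\tau_t=\frac12(\tilde\alpha+\tilde\beta)$, an upper bound on $\tilde\alpha$ and $\tilde\beta$ gives a lower bound on the density. This observation, and the idea of obtaining the upper bound from an invariant domain, are due to Chen \cite{C17,C18}. We use a simple form of his invariant domain, Lemma \ref{lem-inv}. Its size is proportional to the largest sound speed in the past. So the problem is to control the amplitude, which is where \cite{C18} appeals to \cite{CYZ}.

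We use conservation of energy instead. The energy flux through a characteristic is positive definite for every $\gamma>1$. This bounds the mean speed of the characteristic and the growth of the Riemann variable along it, and gives Theorem \ref{thm1}. The time-independent bounds also use conservation of momentum: a particle cannot stay at low pressure for long while the gas next to it has positive mean pressure.

For Theorem \ref{thm3} we solve the equations with $x$ as the evolution variable, as Temple and Young do in \cite{TY}, and we choose the entropy along the way. At $x=0$ we prescribe an expansion with $\tau=t$. A layer with the power-law entropy of Ludford and Martin \cite{LM} shows that this expansion can be produced by a weak incoming compression. We then add layers one at a time. Each of them allows the gas to start from a pressure which is lower by a fixed factor, while the incoming compression stays weak. The layers are oscillatory, and we design them with an averaging formula of O'Doherty--Anstey type \cite{OA}. When the initial pressure is scaled back to order one, the rate of expansion at $x=0$ becomes exponentially large in the number of layers.

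\section{Basic setup and gradient equations}
Let $d=\frac{\gamma+1}{\gamma-1}>1$ and $\nu=\frac{d+2}{2}$. Define $q$, $v$ and $\mu$ by
\[
p=\frac{q^{d+1}}{d+1},\qquad v=\frac{q^{1-d}}{d-1},\qquad \tau=\mu^2v .
\]
Then $\mu=\mu(x)$ is a constant multiple of $\exp(S/(2\gamma c_v))$. We set $k=\mu'/(2\mu)$. One has $c=q^d/\mu$ and $e=\mu^2q^2/(2d+2)$, and for $C^1$ solutions \eqref{euler} becomes
\begin{equation}\label{sys}
u_t+q^dq_x=0,\qquad \mu^2q_t+q^du_x=0 .
\end{equation}
We parametrize characteristics by $x$ and write $D_\pm=\partial_x\pm c^{-1}\partial_t$. The Riemann variables $s=u+\mu q$ and $r=u-\mu q$ satisfy
\begin{equation}\label{rs}
D_+s=\mu'q,\qquad D_-r=-\mu'q .
\end{equation}

We use two normalizations of the gradient variables:
\[
A=\frac{\tilde\alpha}{\mu^2},\qquad B=\frac{\tilde\beta}{\mu^2},\qquad
g=-\frac{\mu A}{q},\qquad f=-\frac{\mu B}{q}.
\]
Since $\tilde\alpha=u_x+\mu q_x$ and $\tilde\beta=u_x-\mu q_x$, the equations \eqref{sys} give
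\begin{equation}\label{id}
\begin{gathered}
v_t=\tfrac12(A+B),\qquad s_t=q^{d+1}g,\qquad r_t=-q^{d+1}f,\\
D_+\log q=f,\qquad D_-\log q=-g,\qquad (1/c)_t=-\tfrac d2(f+g).
\end{gathered}
\end{equation}
In these variables the Riccati equations of Lax \cite{Lax} and Chen \cite{C11} read as follows.

\begin{proposition}
Every $C^1$ solution satisfies
\begin{equation}\label{fg}
D_-f=k(f+g)-\tfrac d2f^2+\nu fg,\qquad D_+g=k(f+g)+\tfrac d2g^2-\nu fg,
\end{equation}
\begin{equation}\label{AB}
D_+A=(B-A)\big(k-\tfrac d2g\big),\qquad D_-B=(A-B)\big(k+\tfrac d2f\big).
\end{equation}
Where $\mu$ is constant, $f$ and $g$ keep their signs along their characteristics, and if they are nonzero then
\begin{equation}\label{lax}
D_-\frac1{q^\nu f}=\frac d2\,q^{-\nu},\qquad D_+\frac1{q^\nu g}=-\frac d2\,q^{-\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Differentiating \eqref{rs} in $t$ gives
\[
D_+s_t=-(1/c)_ts_t+\mu'q_t,\qquad D_-r_t=(1/c)_tr_t-\mu'q_t .
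\]
For a $C^1$ solution this is justified by integrating \eqref{rs} along a characteristic and differentiating with respect to its starting time. Substituting \eqref{id} gives \eqref{fg}. The other formulas follow from \eqref{fg} and \eqref{id} by the product rule.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}
We begin with the invariant domain. Compare \cite[Theorem 2.2]{C18}.

\begin{lemma}\label{lem-inv}
Let $\Omega$ be a characteristic triangle, and let $M>\frac2d\max_\Omega(|k|q/\mu)$. If $A,B<M$ on the base of $\Omega$, then $A,B<M$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise there is an earliest point of $\Omega$ at which $\max\{A,B\}=M$. Suppose that $A=M$ there. On a short piece of the forward characteristic arriving at this point, we have $B<M$, and $k-\frac d2g=k+\frac{d\mu}{2q}A$ is positive and bounded. By \eqref{AB}, $D_+(M-A)\ge-C(M-A)$ on this piece. So $M-A$ cannot reach zero. The case $B=M$ is the same, because $-D_-B=(A-B)(\frac{d\mu}{2q}B-k)$ and $-D_-$ points forward in time.
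\end{proof}

Let $E=\frac12u^2+e$. It is comparable to $u^2+q^2$. A \emph{characteristic trapezoid} is a compact region bounded by a base on $\{t=0\}$, a forward characteristic on the left, a backward characteristic on the right, and a horizontal top. The top may be a single point.

\begin{lemma}\label{lem-en}
Assume \eqref{data}. In a characteristic trapezoid of height $t$ whose base has length $W$,
\begin{equation}\label{en}
\int_{\rm top}E\,dx+\int_{\rm sides}E\,|dx|\le CW .
\end{equation}
If one of the sides has horizontal extent at least $W/4$, then $W\le C_0t$. The constants depend only on $N$ and $\gamma$.
\end{lemma}

\begin{proof}
Integrating $E_t+(up)_x=0$ over the trapezoid gives
\[
\int_{\rm top}E\,dx+\int_{\rm left}\Big(E-\frac{up}c\Big)|dx|+\int_{\rm right}\Big(E+\frac{up}c\Big)|dx|=\int_{\rm base}E\,dx .
\]
This implies \eqref{en}, because
\[
\frac{|u|p}{c}=\frac{|u|\mu q}{d+1}\le\frac{E}{\sqrt{d+1}}\le\frac E{\sqrt2}.
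\]
On a side of extent at least $W/4$, the mean of $q^2$ with respect to $|dx|$ is therefore at most $C$. By Jensen's inequality, $t=\int\mu q^{-d}|dx|\ge W/C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first check that every point $(x_0,t_0)$ of a strip is the apex of a characteristic triangle. Take $W>C_0t_0$. By Lemma \ref{lem-en}, the forward characteristic from $(x_0-W/2,0)$ and the backward one from $(x_0+W/2,0)$ travel less than $W/4$ up to time $t_0$. They confine the two characteristics through $(x_0,t_0)$, which therefore reach $t=0$. We also obtain
\begin{equation}\label{en2}
\int_{|x-x_0|\le W/4}E(x,t)\,dx\le CW\qquad(t\le t_0).
\end{equation}

Now consider the triangle with apex $(x_0,t_0)$. One of its sides covers at least half of the base, so the base has length at most $C_0t_0$. By \eqref{rs}, $|D_+(s^2)|+|D_-(r^2)|\le CE$. Integrating along the two sides and using \eqref{en}, we get
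\[
(s^2+r^2)(x_0,t_0)\le C(1+t_0).
\]
This is the second assertion. It applies to every point of the triangle, so $q\le C(1+t_0)^{1/2}$ there. Lemma \ref{lem-inv} now gives $v_t\le C(1+t_0)^{1/2}$ in the triangle. Integrating along $x=x_0$, we find $\tau(x_0,t_0)\le C(1+t_0)^{3/2}$.
\end{proof}

The next lemma turns a bound on the local energy into pointwise bounds.

\begin{lemma}\label{lem-loc}
Consider a $C^1$ solution on $\mathbb R\times[0,T)$ which satisfies \eqref{data}, except possibly for the bound on $|u|$. Suppose that $q$ is bounded on $\mathbb R\times[0,T']$ for every $T'<T$, and that for every $(x,t)$ there is a number $\bar u$ with
\[
\int_{x-1}^{x+1}\big((u-\bar u)^2+q^2\big)(y,t)\,dy\le N .
\]
Then $q\le C$ and $v_t\le C$. If also $\int_x^{x+1}(|u|+v)\,dy\le N$ for all $(x,t)$, then $v\le C$. Here $C=C(N,\gamma)$.
\end{lemma}

\begin{proof}
Let $Q$ be the supremum of $q$ for $t\le T'$. Lemma \ref{lem-inv} gives $A,B\le C(1+Q)$, so for the first assertion it suffices to bound $Q$. Suppose $Q\ge1$. Then
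\[
s_x=\mu^2A+\mu'q\le CQ,\qquad r_x=\mu^2B-\mu'q\le CQ .
\]
At a point where $q\ge Q/2$, either $s-\bar u\ge\mu Q/2$ or $\bar u-r\ge\mu Q/2$. In the first case $s-\bar u\ge Q/C$ on an interval of length $1/C$ to the left of the point. In the second case $\bar u-r\ge Q/C$ on such an interval to the right. In both cases the hypothesis gives $Q\le C$.

Thus $v_t\le M$ for a constant $M>0$. Suppose that $v(x_0,t_0)=\bar V$, where $\bar V\ge4N$ and $\bar V\ge2\sup v(\cdot,0)$. Then $t_0\ge \bar V/(2M)$, and $v(x_0,t)\ge2N$ during the time interval of length $\bar V/(2M)$ ending at $t_0$. The pressure is a convex decreasing function $p(v)$ of $v$ alone. So on this interval, by Jensen's inequality,
\[
\frac d{dt}\int_0^1(1-y)\,u(x_0+y,t)\,dy=p(x_0,t)-\int_0^1p(x_0+y,t)\,dy\le p(2N)-p(N)<0 .
\]
The integral on the left is at most $N$ in absolute value. Hence $\bar V\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
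(a) Fix $(x_0,t_0)$. Let $W=8+C_0t_0$ and $\phi(x)=(1-4|x-x_0|/W)_+$. By \eqref{en2}, for $t\le t_0$,
\[
\frac d{dt}\int\phi\,\tau\,dx=-\int\phi'u\,dx\le C .
\]
Initially $\int\phi\,\tau\,dx\le NW$. Since $\phi\ge\frac12$ on $[x_0,x_0+1]$, the claim follows.

(b) Let $p(\bar v)=\bar p$, and define the relative energy
\[
\mathcal E=\tfrac12(u-\bar u)^2+\mu^2\int_{\bar v}^v\big(\bar p-p(v')\big)dv'\ge0 .
\]
It is integrable at $t=0$ and satisfies $\mathcal E_t+((p-\bar p)(u-\bar u))_x=0$. For $t\le T'<T$ the pressure is bounded by Theorem \ref{thm1}. Hence the flux is at most $C(T')\mathcal E$ in absolute value. Integrating over large trapezoids whose sides move inward with speed $C(T')$, we get $\int\mathcal E(x,t)\,dx\le\int\mathcal E(x,0)\,dx$. Moreover $u^2+q^2+v\le C(1+\mathcal E)$, with $C$ independent of time. So both parts of Lemma \ref{lem-loc} apply.

(c) Let $Y$ be the Eulerian position, so that $Y_x=\tau$ and $Y_t=u$. One period has length $L(t)=\int_0^P\tau\,dx=L(0)+bt$. This gives the upper bound on $\min\rho$. Put $h=b/L(t)$, so that $h'=-h^2$. The function $w=u-hY$ is $P$-periodic, and
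\[
w_t=-p_x-hw,\qquad e_t=-pw_x-hp\tau .
\]
Therefore
\[
\frac d{dt}\int_0^P\big(\tfrac12w^2+e\big)dx=-h\int_0^P(w^2+p\tau)\,dx\le0 .
\]
On $[x-1,x+1]$, the function $u-hY(x,t)$ differs from $w$ by at most $b(1+1/P)$. So the first part of Lemma \ref{lem-loc} gives $\tau\le C(1+t)$, which is the claim for $b>0$. If $b=0$, then $w=u$ and $L$ is constant, and the second part gives $\tau\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\subsection{Evolution in $x$}
In this section all functions are smooth. The system \eqref{sys} is strictly hyperbolic with $x$ as the evolution variable, and we use its classical local theory \cite{LY}. Data on a vertical segment determine a unique solution to the right, between the forward characteristic from the lower end and the backward characteristic from the upper end. The solution continues as long as $f$ and $g$ are bounded, since by \eqref{id} they control $\log q$ and all first derivatives. It depends continuously, in $C^1$, on smooth perturbations of the data. Half-lines are treated by exhaustion.

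We prescribe $u(0,t)=0$ and $v(0,t)=V(t)$. Then $A=B=V'$ on $x=0$. If $\mu$ is constant near $0$, the solution extends smoothly to $x<0$, with $u$ odd and $q,\mu$ even.

We need three more facts. First, for $L,\Lambda,m>0$ the system is invariant under
\begin{equation}\label{scale}
(u,q,\mu)\mapsto(m\Lambda u,\ \Lambda q,\ m\mu)\big(Lx,\ L\Lambda^dt/m\big),
\end{equation}
and this scaling multiplies $f$, $g$ and $k$ by $L$. Second, for every $\mu$ there is the \emph{affine solution of rate $a$},
\[
v=v_0-at,\qquad u=-a\int_0^x\mu^2dx',\qquad A=B=-a,\qquad f=g=a\mu/q .
\]
Third, \eqref{fg} has the form $D_-f=kg+(\cdots)f$, $D_+g=kf+(\cdots)g$. This gives the following sign property.
\begin{itemize}
\item[(P)] Let $k\ge0$. If $f,g\ge0$ in the data, then $f,g\ge0$ in the region that these data determine, and $D_-f\ge-Cf$ on its compact subsets. Also, $g\ge0$ persists along any forward characteristic on which $f\ge0$.
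\end{itemize}

We always take $\mu=1$ near $x=0$ and $V(t)=t$ for $t\ge1$. Above the forward characteristic from $(0,1)$, the solution for small $x$ is then $u=x$, $v=t$. We call it the \emph{core}. In the core $r=x-q$. So all backward characteristics issuing from $x=0$ lie below the backward characteristic $\{r=0\}$, which is $t=x^{1-d}/(d-1)$. We denote this characteristic and its continuation by $t=\Gamma(x)$.

By a \emph{flow} we mean a solution on $\{0\le x\le X,\ t\le\Gamma(x)\}$ with this core and with $u(0,t)=0$. We shall change $V$ only for $t\le-1$. This does not affect the core, so continuous dependence holds up to $\Gamma$.

Let $\sigma$ and $\eta$ be small positive parameters, and put $\delta=\sqrt\sigma$.

\begin{definition}
A flow is \emph{admissible} if, after a scaling \eqref{scale} and a translation in time, $X=1$ and the following hold.
\begin{itemize}
\item[(H1)] $\mu\le2$, $\mu=1$ near $x=1$, and $I:=\int_0^1\exp\big(2\int_x^1|k|\big)dx\le\eta^{-1/2}$.
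\item[(H2)] Below the backward characteristic $\Gamma_0$ through $(1,0)$ the flow is affine, with rate $a_0\in[\eta/2,2\eta]$ and with $q(1,0)=1$.
\item[(H3)] The number $h=\Gamma(1)$ lies in $(0,1]$, and $r(1,0)-r(1,h)\le\sigma$. On $\{1\}\times[0,h]$ we have $f\ge\eta^{3/2}$ and $h|g|\le\delta$.
\end{itemize}
In these variables we call the flow \emph{normalized}.
\end{definition}

\subsection{The first layer}

\begin{lemma}\label{lem-start}
For every $\sigma>0$ and every sufficiently small $\eta>0$ there is an admissible flow.
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} Fix $\omega\in(\frac{d-1}{d+1},\frac{d-1}d)$. Choose $V>0$ with $V=t$ for $t\ge1$ and $V=|t|^\omega$ for $t\le-1$. On the half-line $\{x=0,\ t\le2\}$, the function $f=g=-V'/q$ is bounded, $q^{d+1}$ is integrable, and $q^{-d}=o(|t|)$ as $t\to-\infty$. While $f$ and $g$ are bounded, the forward characteristic from $(0,t)$ stays at height $t+o(|t|)$. So exhaustion by segments covers all early times.

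Take $\mu=1$ on $[0,x_1]$. For small $x_1$, \eqref{fg} shows that $f$ and $g$ stay bounded for $x\le x_1$ below the backward characteristic from $(0,2)$. This solution overlaps the core, by which we continue it up to $\Gamma$. Choose $y_0$ such that $|f|,|g|\le y_0/(2d+2)$ on $x=x_1$. For $x_2>x_1$ define
\[
y=\frac1{x_2+y_0^{-1}-x},\qquad k=\chi(x)\,\frac{\nu y}{d+1},
\]
where $\chi$ increases from $0$ to $1$ on $[x_1,x_2]$. If $x_2-x_1$ is small, then $|f|,|g|<y_0/(d+1)$ on $x=x_2$, where $y=y_0$. These choices depend on $V$ only through a bound for $|V'|/q$ on $t\le2$.

For $y\ge y_0$ we have $\mu=\mu_1y^{(d+2)/(d+1)}$ with a constant $\mu_1$. This is the entropy of Ludford and Martin \cite{LM}; see also \cite{St}. Put $\tilde q=y^{1/(d+1)}q$, and let $\tilde p,\tilde v$ correspond to $\tilde q$. Since $\partial_x=y^2\partial_y$,
\[
p_{xx}=y^3\tilde p_{yy},\qquad \mu^2v=\mu_1^2y^3\tilde v .
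\]
Thus $\mu^2v_{tt}+p_{xx}=0$ becomes $\mu_1^2\tilde v_{tt}+\tilde p_{yy}=0$. Hence there is $\tilde u$ such that $(\tilde u,\tilde q)$ solves \eqref{sys} in the variables $(y,t)$, with the constant $\mu_1$ in place of $\mu$. The characteristics are the same, and by \eqref{id}
\begin{equation}\label{gauge}
\tilde f=\frac f{y^2}+\frac1{(d+1)y},\qquad \tilde g=\frac g{y^2}-\frac1{(d+1)y}.
\end{equation}
On $y=y_0$ we have $\tilde f>0>\tilde g$. By \eqref{fg} with $k=0$, these signs persist, and $|\tilde f|,|\tilde g|$ decrease along their characteristics. So the solution exists below $\Gamma$ for all $y\ge y_0$.

\emph{Step 2: the incoming wave is a compression.} Since $(\log q)_x=\frac12(f-g)$, we have $q(x_2,t)\le Cq(0,t)$ as $t\to-\infty$. By \eqref{id}, $\tilde r_t$ and $\tilde s_t$ are integrable on $y=y_0$. So $\tilde r$, $\tilde s$ and $\tilde q$ are bounded for all $y\ge y_0$, and every forward characteristic reaches $\Gamma$ at a finite $y$.

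Let $\Gamma_1$ be the backward characteristic from $(0,-1)$, and let $\mathcal B$ be the closed band between $\Gamma_1$ and $\Gamma$. By the preceding paragraph, $\tilde s\to\tilde s(y_0,-\infty)$ uniformly in $\mathcal B$ as $y\to\infty$. Hence $\tilde q$ converges uniformly along the backward characteristics in $\mathcal B$. It increases along them, so the limits are bounded away from zero. Now \eqref{lax} gives $y\tilde f\to2/d$ uniformly in $\mathcal B$. Since $2/d>1/(d+1)$, \eqref{gauge} shows that $f>0$ in $\mathcal B\cap\{y\ge y_1\}$ for some $y_1$.

Below $\Gamma_1$ we have $f,g\ge0$ by (P). Take $y_2$ so large that every forward characteristic meeting $\mathcal B\cap\{y=y_2\}$ has entered $\mathcal B$ through $\Gamma_1$ at some $y\ge y_1$. Then $f\ge0$ all along such a characteristic. By (P), $g\ge0$ on $\mathcal B\cap\{y=y_2\}$.

The solution in $\mathcal B\cap\{y\le y_2\}$ depends only on the values of $V$ on some half-line $t\ge-t_1$, with $t_1>1$. We keep these values and replace $V'$ by
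\[
\zeta V'-(1-\zeta)a .
\]
Here $a\ge0$, and $0\le\zeta\le1$ is a cutoff with $\zeta=1$ for $t\ge-t_1$ and $\zeta=0$ for $t\le-t_1-1$. Below the backward characteristic $\Gamma_0$ from $(0,-t_1-1)$ we use the affine solution of rate $a$.

First take $a=0$. The change does not increase $|V'|/q$, so the solution exists as in Step 1, with the same $\mu$. By (P), for all $y\ge y_2$ we have $f,g\ge0$, and $f>0$ in $\mathcal B$. Below $\Gamma_0$, $q$ equals a constant $q_\infty>0$.

\emph{Step 3: the incoming wave is weak.} Between $\Gamma_0$ and $\Gamma$ the function $\tilde r$ is bounded. So $\tilde q$ grows by at most a fixed constant along any forward characteristic in this region, and each such characteristic reaches $\Gamma$. Consider the one which leaves $\Gamma_0$ at $y'\ge y_2$, and let it reach $\Gamma$ at $y''$. Along it,
\[
q\ge q_\infty,\qquad y^{1/(d+1)}q\le (y')^{1/(d+1)}q_\infty+C .
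\]
Hence $y''/y'\to1$ as $y'\to\infty$, and $q\to q_\infty$ uniformly between $\Gamma_0$ and $\Gamma$. The extent of this characteristic in $x$ is $1/y'-1/y''=o(1/y')$. Therefore
\[
(q_\infty^d/\mu)\,(\Gamma-\Gamma_0)=o(1/y)\qquad\text{as }y\to\infty .
\]
Also $0\le g\le y/(d+1)$, by \eqref{gauge}. Finally, since $s_t\ge0$, the drop of $r$ from $\Gamma_0$ to $\Gamma$ at fixed $y$ is at most $2\mu\,(q|_\Gamma-q_\infty)=o(\mu)$.

Thus, if we normalize at a large value of $y$, the quantities $h$, $h|g|$ and $r(1,0)-r(1,h)$ are as small as we wish. Fix $y$ so that they are less than half of the bounds in (H3). Then let $\chi$ return to $0$ on an interval so short that the bounds remain strict, and let $X$ lie just beyond this interval. The signs of $f$ and $g$ persist by (P). The function $\mu$ is now fixed and nondecreasing, so (H1) holds for small $\eta$.

Now take $a>0$ small. By continuous dependence, the upper bounds in (H3) persist, and $f$ has a positive lower bound on $\mathcal B\cap\{x=X\}$ independent of $a$. Between $\Gamma_0$ and $\Gamma_1$ we have $f\ge a/C$ on $x=0$, hence also on $x=X$ by (P). The normalized rate is $(c_1+o(1))a$ as $a\to0$, with $c_1>0$. So the choice $a=\eta/c_1$ gives (H2) and (H3) for small $\eta$.
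\end{proof}

\subsection{A linear lemma}
The oscillatory layers come from the following lemma.

\begin{lemma}\label{lem-filter}
There are $Z>0$ and $\kappa\in C_c^\infty(0,Z)$, with $\int_0^Z\kappa=0$ and $|\int_0^z\kappa|\le\frac13$ for all $z$, such that the solution on $[0,Z]\times[0,2\pi]$ of
\[
F^0_z=\kappa G^0,\qquad G^0_z+G^0_\xi=\kappa F^0,\qquad
F^0|_{z=0}=1,\qquad G^0|_{z=0}=G^0|_{\xi=0}=0
\]
satisfies
\[
H(\xi):=F^0(Z,\xi)>\frac12,\qquad \theta:=\frac1{2\pi}\int_0^{2\pi}H(\xi)\,d\xi<1 .
\]
\end{lemma}

\begin{proof}
Extend $\kappa$ by $0$ and $F^0$ by $1$ to $z<0$. Eliminating $G^0$ gives
\begin{equation}\label{volt}
F^0_z(z,\xi)=\kappa(z)\int_0^\xi\kappa(z-w)\,F^0(z-w,\xi-w)\,dw .
\end{equation}
Let $0<\lambda\le1$ and $Z=2\pi n$, and first take $\kappa=\sqrt{\lambda/(\pi n)}\,\sin z$. By Gronwall's inequality, $|F^0|\le C$ and $|F^0_z|\le C/n$. Put $F_j=F^0(2\pi j,\cdot)$ and
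\[
(\mathcal K\phi)(\xi)=\int_0^\xi\cos w\ \phi(\xi-w)\,dw .
\]
We integrate \eqref{volt} over one period and use $\int_0^{2\pi}\sin z\sin(z-w)\,dz=\pi\cos w$. This gives, in $C[0,2\pi]$,
\[
F_1=1+O(n^{-1}),\qquad F_{j+1}=F_j+\frac\lambda n\,\mathcal KF_j+O(n^{-2})\quad(1\le j<n).
\]
So, as $n\to\infty$, $H$ converges uniformly to
\[
\exp(\lambda\mathcal K)1=1+\lambda\sin\xi+\frac{\lambda^2}4\,\xi\sin\xi+O(\lambda^3).
\]
The mean of this function is $1-\lambda^2/4+O(\lambda^3)$. Fix $\lambda$ small and then $n$ large. By \eqref{volt}, $H$ depends continuously on $\kappa$ in the uniform norm. So we may replace $\kappa$ by a nearby function in $C_c^\infty(0,Z)$ with integral zero.
\end{proof}

\subsection{Adding a layer}
In this subsection, $C$ and the constants in $O(\cdot)$ depend only on $\gamma$ and on the fixed function $\kappa$. We take $\sigma$ small, and then $\eta$ small depending on $\sigma$.

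\begin{proposition}\label{prop-step}
Consider a normalized admissible flow. One can change $V$ for $t<0$, and extend $\mu$ to an interval $[0,X']$ with $\eta^{-2}\le X'\le2\eta^{-2}$, so that the result is again an admissible flow. Let $\Gamma_0'$ be its characteristic in {\rm(H2)}. In the variables of the given flow:
\begin{itemize}
\item[(i)] $\frac12\le\mu\le2$ and $|\mu'|\le1$ on $[1,X']$, and $\mu=1$ near $X'$;
\item[(ii)] $q(X',\Gamma_0'(X'))\le\vartheta$, where $\vartheta=\vartheta(\gamma,\sigma)<1$, and $|\Gamma_0'(X')|\le CX'$;
\item[(iii)] the segment of $x=X'$ between $\Gamma_0'$ and $\Gamma$ has length at most $C\sigma X'$, and $|f|,|g|\le C/X'$ on it.
\end{itemize}
\end{proposition}

\begin{proof}
Put
\[
\sigma_0=\tfrac13(1-\theta)\sigma,\qquad R=\sigma_0/a_0,\qquad a_1=\eta^3,\qquad X_1=\eta^{-2}.
\]
Note that $R\to\infty$ as $\eta\to0$.

\emph{Step 1: a slow compression.} Choose a nondecreasing function $a(t)$ with $a=a_1$ for $t\le-2R$, $a=a_0$ for $t\ge-R$, and $a'/a\le C|\log\eta|/R$. Keep $V$ for $t\ge-R$, and let $V'=-a$ for $t\le-R$. We solve on $0\le x\le1$ from the segment $\{0\}\times[-4R,-R/2]$, on which $q=1+O(\sigma)$.

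The functions $\phi=-A/a-1$ and $\psi=-B/a-1$ vanish on $x=0$. By \eqref{AB},
\begin{align*}
D_+\phi&=(\psi-\phi)\big(k-\tfrac d2g\big)-(1+\phi)\frac{a'}{ac},\\
D_-\psi&=(\phi-\psi)\big(k+\tfrac d2f\big)+(1+\psi)\frac{a'}{ac}.
\end{align*}
As long as $|\phi|,|\psi|\le1$ and $\frac12\le q\le2$, we have $|f|,|g|\le C\eta$ and $1/c\le C$. Then $q=1+O(\sigma)$ by \eqref{id}. Gronwall's inequality and (H1) give
\[
|\phi|,|\psi|\le CI\big(\eta+|\log\eta|/R\big)\le C\sigma^{-1}\eta^{1/2}|\log\eta|\le\delta .
\]
So the solution exists up to $x=1$, and characteristics cross $[0,1]$ in time $O(1)$. Above the forward characteristic from $(0,-R)$ it agrees with the given flow. Below the backward characteristic from $(0,-2R)$ it is affine with rate $a_1$. We continue it by these two solutions. Then
\begin{equation}\label{slow}
f,\,g=(1+O(\delta))\,a(t)\qquad\text{on }\{1\}\times[-3R,0].
\end{equation}
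By \eqref{id}, \eqref{slow} and (H3), on $\{1\}\times[-3R,h]$ we have $s=1+O(\delta)$ and $r=-1+O(\delta)$. On this segment $r$ is decreasing, and its total drop is at most
\[
\sigma+3\sigma_0=(2-\theta)\sigma .
\]

Let $\Gamma_0'$ be the backward characteristic through $(1,-3R)$. As we extend $\mu$, we use the affine solution of rate $a_1$ below $\Gamma_0'$. Along $\Gamma_0'$ we have $D_-q=-a_1\mu$. So $q=1+O(\sigma)$ and $u=O(\eta)$ on it for $x\le2X_1$. Also $v\ge V(-R)=\frac1{d-1}+\sigma_0$ on it. This will give (ii). It remains to construct the solution between $\Gamma_0'$ and $\Gamma$.

\emph{Step 2: an isentropic interval.} Let $\mu=1$ on $[1,X_1]$. Here $r$ and $s$ are constant along their characteristics, so $q=1+O(\delta)$. There are three kinds of forward characteristics.
\begin{itemize}
\item Those from $\{1\}\times[0,h]$ start with $|g|\le\delta/h$ and reach $\Gamma$ within distance $h$.
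\item Those from $\{1\}\times[-3R,0]$ start with $|g|\le2\sigma_0/R$ and reach $\Gamma$ within distance $3R$.
\item Those from $\Gamma_0'$ start with $g=(1+O(\delta))a_1$ and travel at most $X_1=\eta/a_1$.
\end{itemize}
In each case \eqref{lax} shows that $g$ changes only by a factor $1+O(\delta)$. Only the third kind reaches $x=X_1$, so $g=(1+O(\delta))a_1$ there. Since $f>0$, \eqref{lax} also keeps $f$ bounded. So the solution exists up to $X_1$. If the backward characteristic from $(1,t')$ arrives at $(X_1,t)$, then
\begin{equation}\label{spread}
\frac1{f(X_1,t)}=(1+O(\delta))\Big(\frac1{f(1,t')}+\frac1{f_*}\Big),\qquad f_*:=\frac2{dX_1}.
\end{equation}

Choose $t_*\in(-2R,-R)$ with $a(t_*)=\eta^{3/2}$. Let $J_1$ and $J_2$ be the intervals of $x=X_1$ reached from $t'\in[-3R,t_*]$ and from $t'\in[t_*,h]$, respectively.

For $t'\ge t_*$ we have $f(1,t')\ge\frac12\eta^{3/2}$. So $f=(1+O(\delta))f_*$ on $J_2$. The drop $\Delta$ of $r$ over $J_2$ satisfies $\sigma_0/2\le\Delta\le(2-\theta)\sigma$. With $\ell=|J_2|/(4\pi)$, we get from \eqref{id}
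\begin{equation}\label{ell}
4\pi\ell f_*=(1+O(\delta))\Delta,\qquad \sigma X_1/C\le\ell\le C\sigma X_1 .
\end{equation}

On $J_1$, \eqref{slow} and \eqref{spread} show that $a_1/2\le f\le2f_*$, and that $f$ is nondecreasing in $t$ up to a factor $1+O(\delta)$. Since $r(X_1,t)=r(1,t')$, we have $dt/dt'\le Cf(1,t')/f(X_1,t)\le C\eta^{-1/2}$ there. Therefore
\[
|J_1|\le CR\eta^{-1/2}\le C\eta^{1/2}\ell\le\delta\ell .
\]

\emph{Step 3: the oscillatory layer.} Define $\mu$ on $[X_1,X']$ in terms of $z\in[0,Z]$ by
\[
\mu=\exp\Big(2\int_0^z\kappa\Big),\qquad dx=\frac\ell\mu\,dz .
\]
Then $k=\mu\kappa/\ell$ and $X'-X_1=O(\sigma X_1)$, and (i) holds. The values of $|f|$ and $|g|$ on $x=X_1$ and on $\Gamma_0'$ are at most $2f_*$. Over the layer, $\int|k|\,dx\le C$, and $f_*\ell=O(\sigma)$. So \eqref{fg} and Gronwall's inequality give $|f|,|g|\le Cf_*$. Hence the solution exists across the layer, with $q=1+O(\delta)$.

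Give the backward characteristic through $(X_1,t)$ the label $\xi=(t-\min J_2)/(2\ell)$. Then $J_2$ corresponds to $[0,2\pi]$, and $J_1$ to a part of $[-\delta,0]$. From $D_-\xi=0$ we get $D_-\xi_t=(1/c)_t\,\xi_t$. By \eqref{id}, $2\ell\xi_t=1+O(\sigma)$ throughout the layer. This gives (iii). In the coordinates $(z,\xi)$,
\[
D_-=\frac\mu\ell\,\partial_z,\qquad D_+=\frac\mu\ell\big(\partial_z+(1+O(\delta))\,\partial_\xi\big).
\]
Put $F=-\sqrt\mu\,(B+a_1)$ and $G=-\sqrt\mu\,(A+a_1)$. By \eqref{AB},
\[
D_-F=kG+\tfrac d2f(G-F),\qquad D_+G=kF+\tfrac d2g(G-F).
\]
Therefore
\begin{equation}\label{FG}
\begin{aligned}
F_z&=\kappa G+O(\delta)(|F|+|G|),\\
G_z+(1+O(\delta))G_\xi&=\kappa F+O(\delta)(|F|+|G|).
\end{aligned}
\end{equation}
Let $f_0(\xi)$ be the value of $f$ at $z=0$. There $F=qf_0-a_1$ and $G=O(\delta a_1)$, while $G=0$ on $\Gamma_0'$. By Step 2, $f_0\ge a_1/2$, and $f_0(\xi')\le2f_0(\xi)$ for $\xi'\le\xi$. So Gronwall's inequality gives $|F|+|G|\le Cf_0(\xi)$ at all points with label at most $\xi$.

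Let $\xi\le0$. Followed backward, the forward characteristic through $(z,\xi)$ meets $\Gamma_0'$ or $\{z=0\}$ within a $z$-distance $2\delta$. Hence $G(z,\xi)=O(\delta f_0(\xi))$, and then $F(z,\xi)=F(0,\xi)+O(\delta f_0(\xi))$. At $z=Z$ we have $\mu=1$ and $f=(F+a_1)/q$. Thus
\begin{equation}\label{exit1}
f(Z,\xi)=(1+O(\delta))f_0(\xi)\qquad(\xi\le0).
\end{equation}

Let $0\le\xi\le2\pi$, and consider $F/f_*-F^0$ and $G/f_*-G^0$. Both are $O(\delta)$ on $z=0$, and the second is $O(\delta)$ on $\xi=0$. Since $G^0_\xi$ is bounded, they satisfy \eqref{FG} with the error terms on the right replaced by $O(\delta)$. By Gronwall's inequality they are $O(\delta)$. Thus
\begin{equation}\label{exit2}
f(Z,\xi)=f_*\big(H(\xi)+O(\delta)\big)\qquad(0\le\xi\le2\pi).
\end{equation}

\emph{Step 4: admissibility.} By \eqref{exit1} and \eqref{exit2}, $f\ge a_1/3$ on $x=X'$ between $\Gamma_0'$ and $\Gamma$. By these formulas and \eqref{ell}, the drop of $r$ on this segment is
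\[
\int q^{d+1}f\,dt=4\pi\ell f_*\big(\theta+O(\delta)\big)\le\big(\theta(2-\theta)+O(\delta)\big)\sigma .
\]
Here $\theta(2-\theta)<1$.

We normalize by \eqref{scale} with $L=X'$, $m=1$ and $\Lambda=1/q(X',\Gamma_0'(X'))=1+O(\sigma)$. The new rate is $\Lambda X'a_1=(1+O(\sigma))\eta$, which gives (H2). For small $\sigma$ the new drop of $r$ is at most $\sigma$. Moreover $f\ge\eta/3$, $h\le C\sigma$ and $h|g|\le C\sigma\le\delta$, so (H3) holds. The new value of $I$ is at most $C(I+X')/X'\le2C\le\eta^{-1/2}$, so (H1) holds.
\end{proof}

\subsection{End of the proof}
Fix $\sigma$ and $\eta$ such that Lemma \ref{lem-start} and Proposition \ref{prop-step} both apply. From now on $C$ may depend on them, but not on $n$. Apply the proposition $n\ge1$ times to the flow of the lemma, and return to the original variables of the core. Let $[0,L_n]$ be the resulting interval. Let $-T_n<0$ be the time at which the last characteristic $\Gamma_0$ reaches $x=L_n$, and let $q_n=q(L_n,-T_n)$.

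By the proposition, $C^{-1}\le\mu\le C$, $|\mu'|\le C$, and
\[
C^{-1}\eta^{-2n}\le L_n\le C(2\eta^{-2})^n,\qquad q_n\le C\vartheta^n .
\]
By (ii) and \eqref{scale}, $T_n-T_{n-1}\le CL_nq_n^{-d}$. The right side grows geometrically, so
\begin{equation}\label{Tn}
T_n\le CL_nq_n^{-d}.
\end{equation}

We take $t=-T_n$ as the initial line. In the normalized variables it is the line $t=0$. For $0\le x\le1$ it lies in the affine region. Extend $\mu$ by $1$ to $x>1$, and solve from the segment $\{1\}\times[-4h,h]$. By (iii), $|f|,|g|\le C_2$ on this segment and $h\le C_2\sigma$, where $C_2$ does not depend on $\sigma$ or $\eta$. As $\sigma$ is small, \eqref{fg} shows that the solution continues until $\Gamma$ meets $t=0$. On the part of $t=0$ below $\Gamma$ we have $\frac12\le q\le2$ and $|u|,|f|,|g|\le C$.

Now go back to the original variables, move the initial line to $t=0$, and apply \eqref{scale} with $L=m=1$ and $\Lambda=1/q_n$. Reflect the result across $x=0$. We obtain a smooth solution whose initial data are given on a compact interval. In these data, $u,\tau,\rho,S$ and their first derivatives are bounded independently of $n$. Every backward characteristic from $x=0$ lies below $\Gamma$. So the solution is defined on the characteristic triangle with apex $(0,t)$, for every $t>0$. Since $\mu(0)=1$,
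\[
\tau(0,t)=\Lambda^{1-d}(\Lambda^dt-T_n)=\frac{t-q_n^dT_n}{q_n}
\qquad\text{for }t\ge q_n^d(T_n+1).
\]

Let $t_n=C_3L_n$, with $C_3$ large and independent of $n$. Define $\varepsilon>0$ by $(2\eta^{-2})^{2\varepsilon}=1/\vartheta$. Then \eqref{Tn} gives
\[
\tau(0,t_n)\ge\frac{t_n}{2q_n}\ge C^{-1}t_n^{1+2\varepsilon}.
\]
Since $t_n\to\infty$, we have $\rho(0,t_n)\le t_n^{-1-\varepsilon}$ for all large $n$.

Finally, translate these solutions in $x$ so that their initial intervals, centered at points $x_n$, are at least one unit apart. Extend $u$, $\log\tau$ and $S$ smoothly to $\mathbb R$, with bounded values and bounded first derivatives. These are the data required in Theorem \ref{thm3}. \qed

\end{document}
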